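# A short proof of the coset construction of the $W_3$ algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arakawa and Jiang proved that the diagonal coset of affine $\mathfrak{sl}_3$ at levels $l$ and $1$ is the simple W-algebra $\mathcal W_{-3+\frac{l+3}{l+4}}(\mathfrak{sl}_3)$ for every integer $l\ge 1$. We give an elementary proof. We pass to the universal coset, whose size follows from Weyl's denominator formula. Its fields of weights two and three have leading terms $\operatorname{tr}X^2$ and $\operatorname{tr}X^3$, and a companion matrix then shows that they generate it freely. No representation theory of W-algebras is used.

## 1. Introduction

Let $\mathfrak g=\mathfrak{sl}_n$, $n\ge2$, with the form $(x,y)=\operatorname{tr}(xy)$. Write $V^l$ for the universal affine vertex algebra of $\mathfrak g$ at level $l$, and $V_l$ for its simple quotient. Fix an integer $l\ge1$ and put
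$$A=V^l\otimes V_1,\qquad \bar A=V_l\otimes V_1,\qquad C=A^{\mathfrak g[t]},\qquad \bar C=\bar A^{\mathfrak g[t]},$$
where $\mathfrak g[t]$ acts diagonally. Thus $\bar C$ is the commutant of $V_{l+1}$ in $V_l\otimes V_1$. Let $\mathcal W^k$ be the universal principal W-algebra of $\mathfrak{sl}_3$ at level $k$, and $\mathcal W_k$ its unique simple quotient.

**Theorem.** *Let $n=3$, $l\geq 1$ and $k=-3+\frac{l+3}{l+4}$. Then $\bar C\cong\mathcal W_k$ and $C\cong \mathcal W^k$ as vertex operator algebras.*

The first isomorphism is the main theorem of Arakawa and Jiang [AJ]. They also describe the weight three generator of $\bar C$ for all $n$. We obtain this generator along the way, in terms of the affine currents (Lemmas 3 and 4).

### Known proofs

The statement originates in the work of Bais, Bouwknegt, Surridge and Schoutens [BBSS], which extends the Virasoro construction of [GKO].

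* Arakawa and Jiang use level-rank duality [JL] to rewrite $\bar C$ as the commutant of one parafermion algebra in another. They compute the weight three field and its products there. They then use the equality of the characters of $\bar C$ and $\mathcal W_k$. That equality rests on the Kac–Wakimoto branching functions [KW] and on Arakawa's proof of the Frenkel–Kac–Wakimoto character formula [Ar].
* Arakawa, Creutzig and Linshaw [ACL] proved both isomorphisms for all simply laced types and all admissible levels. They use Wakimoto modules, semi-infinite cohomology and screening operators. Type $A$ was reproved in [CL2], as a case of triality.
* The shortest proof of the general theorem known to me is that of Creutzig and Nakatsuka [CN]. It uses chiral differential operators on the group, Arakawa–Frenkel duality [AF], and the translation theorem for Drinfeld–Sokolov reduction [ACF].

### What is new

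The contribution is the proof, which needs none of these tools. In particular it never uses the character of $\bar C$ or of $\mathcal W_k$, and it involves no generic level or specialization. It covers the theorem of [AJ] in full; it does not reprove the higher rank cases of [ACL].

The main difficulty is to show that two fields generate the *whole* coset. The new step, Lemma 5, settles this by filtering only the first factor of $V^l\otimes V_1$. It adapts the familiar leading-term argument for Segal–Sugawara vectors at the critical level (see [Fr]).

The other steps use known ideas, and are proved here in full. The Casimir argument in Lemma 1 follows [CL1, §8] and [ACL, §2]. The comparison of the coset with $V_1^{\mathfrak g}$ is familiar from the large level limit [BS, CL1]. The vector in Lemma 3 is that of [BBSS]. The calculation in §5 is Zamolodchikov's [Za]; Virasoro symmetry is used for the same purpose in [AJ].

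### Notation and standard facts

Let $\{x^a\}$ be an orthonormal basis of $\mathfrak g$. Repeated basis indices are summed, so that $[x^a,[x^a,y]]=2ny$. Let $J_m(x)$ and $K_m(x)$ denote the action of $xt^m$ on the first and second tensor factors. Put
$$x_m=J_m(x)+K_m(x),\qquad J^a=J_{-1}(x^a),\qquad K^a=K_{-1}(x^a).$$
We write $C_j$ and $\bar C_j$ for the subspaces of conformal weight $j$. Besides the PBW theorem and Weyl's formulas for $\mathfrak g$, we use four standard facts.

**(F1) The coset Virasoro vector [GKO].** Both $C$ and $\bar C$ have the conformal vector
$$\omega=\left(\frac{J^aJ^a}{2(l+n)}+\frac{K^aK^a}{2(n+1)}-\frac{(J^a+K^a)(J^a+K^a)}{2(l+n+1)}\right)\mathbf 1,$$
of central charge
$$\mathsf c=(n-1)\left(1-\frac{n(n+1)}{(l+n)(l+n+1)}\right)>0.$$
For $m\ge-1$, its modes $L_m$ agree on the coset with the Virasoro modes $L^{\rm tot}_m$ of the tensor product.

**(F2) The level one character [FK].** For $\mu$ in the root lattice, the subspace of $V_1$ of $\mathfrak g$-weight $\mu$ has graded dimension $q^{(\mu,\mu)/2}/\varphi(q)^{n-1}$, where $\varphi(q)=\prod_{m\ge1}(1-q^m)$.

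**(F3) The invariant form [Li].** The algebra $\bar A$ has a nondegenerate symmetric bilinear form with $\langle\mathbf 1,\mathbf 1\rangle=1$, for which different conformal weights are orthogonal. If $u$ has weight $\Delta$, $L_1^{\rm tot}u=0$ and $Y(u,z)=\sum U_mz^{-m-\Delta}$, then the adjoint of $U_m$ is $(-1)^\Delta U_{-m}$.

**(F4) The presentation of $\mathcal W^k$** ([Za, FF]; see [FBZ, Ch. 15] for free generation and [AKR, §3.1] for the relations). Let $k\ne-3$, and suppose that $\mathsf c_k=2-24(k+2)^2/(k+3)$ is not $-22/5$. Then $\mathcal W^k$ is Zamolodchikov's algebra. That is, it is the universal vertex algebra generated by a conformal vector $\omega$ of central charge $\mathsf c_k$ and a primary vector $w$ of weight three, with $Y(w,z)=\sum W_mz^{-m-3}$, subject to
$$
\begin{gathered}
W_3w=\tfrac{\mathsf c_k}{3}\mathbf 1,\qquad W_2w=0,\qquad W_1w=2L_{-2}\mathbf 1,\qquad W_0w=L_{-3}\mathbf 1,\\
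W_{-1}w=\beta L_{-2}^2\mathbf 1+\tfrac35(1-\beta)L_{-4}\mathbf 1,\\
W_{-2}w=\beta L_{-3}L_{-2}\mathbf 1+\tfrac25(1-\beta)L_{-5}\mathbf 1,
\end{gathered}\tag{1}
$$
and $W_mw=0$ for $m>3$. Here $\beta=32/(22+5\mathsf c_k)$. These are the usual $W_3$ relations, with $\Lambda=(L_{-2}^2-\frac35L_{-4})\mathbf 1$ written out. A basis of $\mathcal W^k$ is given by the monomials
$$L_{-i_1}\cdots L_{-i_r}W_{-j_1}\cdots W_{-j_s}\mathbf 1,\qquad i_1\ge\dots\ge i_r\ge2,\quad j_1\ge\dots\ge j_s\ge3.\tag{2}$$

## 2. The size of the universal coset

**Lemma 1.** *For $B=A$ or $B=\bar A$, we have $B=B^{\mathfrak g[t]}\oplus\mathfrak g[t^{-1}]B$.*

*Proof.* The diagonal Sugawara operator
$$S=\frac1{2(l+n+1)}\Big(x^a_0x^a_0+2\sum_{m>0}x^a_{-m}x^a_m\Big)$$
preserves the finite-dimensional conformal weight spaces of $B$. So $B$ is the direct sum of the generalized eigenspaces $B[\lambda]$ of $S$. Since $[S,x_m]=-mx_m$, we have $x_mB[\lambda]\subset B[\lambda-m]$.

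On the $\mathfrak g$-module $B^{t\mathfrak g[t]}$, the operator $S$ is a positive multiple of the Casimir operator. There it is diagonalizable, with nonnegative eigenvalues and kernel $B^{\mathfrak g[t]}$.

Given a nonzero vector in $B[\lambda]$, apply operators $x_m$ with $m>0$ for as long as a nonzero result is possible. The process stops, because these operators lower the conformal weight. It ends with a nonzero vector in $B^{t\mathfrak g[t]}\cap B[\lambda-N]$ for some integer $N\ge0$. Hence every eigenvalue $\lambda$ is real and nonnegative. It follows that $t\mathfrak g[t]$ kills $B[0]$, and so $B[0]=B^{\mathfrak g[t]}$.

Let $B'=\bigoplus_{\lambda>0}B[\lambda]$. Then $B'=SB'\subset\mathfrak g[t^{-1}]B$. Conversely, $x_{-m}B\subset B'$ for $m>0$, while $x_0$ kills $B[0]$ and preserves $B'$. Thus $B'=\mathfrak g[t^{-1}]B$. ∎

**Corollary 2.**

(a) *The natural homomorphism $C\to\bar C$ is surjective.*

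(b) *The form of (F3) is nondegenerate on $\bar C$.*

(c) $\displaystyle\sum_j(\dim C_j)\,q^j=\prod_{s=2}^n\prod_{m\ge s}(1-q^m)^{-1}$.

*Proof.* The surjection $A\to\bar A$ maps each summand of Lemma 1 into the corresponding summand, which gives (a). The two summands of $\bar A$ are orthogonal, since the adjoint of $x_{-m}$ is $-x_m$. This gives (b).

For (c), note that $V^l=U(\mathfrak g[t^{-1}])\otimes_{U(\mathfrak g)}\mathbb C$ as a $\mathfrak g[t^{-1}]$-module. The tensor identity for induced modules gives $A\cong U(\mathfrak g[t^{-1}])\otimes_{U(\mathfrak g)}V_1$. Hence, as graded spaces,
$$C\cong A/\mathfrak g[t^{-1}]A\cong V_1/\mathfrak gV_1\cong V_1^{\mathfrak g}.$$
Let $\rho$ be the Weyl vector. By Weyl's character formula, a finite-dimensional $\mathfrak g$-module $M$ with weight spaces $M^\mu$ satisfies
$$\dim M^{\mathfrak g}=\sum_{\sigma\in S_n}\operatorname{sgn}(\sigma)\dim M^{\rho-\sigma\rho}.$$
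Also $\frac12(\rho-\sigma\rho,\rho-\sigma\rho)=(\rho,\rho-\sigma\rho)$. By (F2) and Weyl's denominator formula, the graded dimension of $V_1^{\mathfrak g}$ is therefore
$$\frac{\sum_\sigma\operatorname{sgn}(\sigma)q^{(\rho,\rho-\sigma\rho)}}{\varphi(q)^{n-1}}=\frac{\prod_{1\le i<s\le n}(1-q^{s-i})}{\varphi(q)^{n-1}}=\prod_{s=2}^n\prod_{m\ge s}(1-q^m)^{-1}.\qquad∎$$

## 3. The vector of weight three

Put $d(x,y,z)=\frac12\operatorname{tr}(xyz+xzy)$ and $d_{abc}=d(x^a,x^b,x^c)$. The form $d$ is symmetric and invariant, and is nonzero exactly when $n\ge3$. It satisfies
$$d_{abc}[x^a,x^b]=0,\qquad d_{aac}=0,\tag{3}$$
$$d(x,x^b,x^c)\,[[y,x^b],x^c]=n\,d(x,y,x^c)\,x^c.\tag{4}$$

The first identity in (3) follows from symmetry. The second holds because $\mathfrak g$ has no nonzero invariant linear form. To prove (4), pair its left side with $z\in\mathfrak g$. By invariance of $(\ ,\ )$, the result is $-d(x,[x^a,y],[x^a,z])$. Using the invariance of $d$ twice gives
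$$d([x^a,[x^a,x]],y,z)=d(x,[x^a,[x^a,y]],z)+2d(x,[x^a,y],[x^a,z])+d(x,y,[x^a,[x^a,z]]).$$
Each double bracket is multiplication by $2n$. Hence $-d(x,[x^a,y],[x^a,z])=n\,d(x,y,z)$, which proves (4).

Define vectors of $A$ by
$$w_0=d_{abc}J^aJ^bJ^c\mathbf 1,\quad w_1=d_{abc}J^aJ^bK^c\mathbf 1,\quad w_2=d_{abc}J^aK^bK^c\mathbf 1,\quad w_3=d_{abc}K^aK^bK^c\mathbf 1.$$

**Lemma 3.** *The vector*
$$w=w_0-3(l+n)\,w_1+\frac{3(l+n)(2l+n)}{n+2}\,w_2-\frac{l(l+n)(2l+n)}{(n+1)(n+2)}\,w_3\tag{5}$$
*lies in $C_3$ and is primary.*

*Proof.* Each $w_i$ is $\mathfrak g$-invariant. Since $\mathfrak g$ and $\mathfrak gt$ generate $\mathfrak g[t]$, to prove $w\in C$ it suffices to check that $y_1w=0$ for $y\in\mathfrak g$.

Let $Q(x)=d(x,x^b,x^c)J^bJ^c\mathbf 1$, so that $J_0(z)Q(x)=Q([z,x])$. The affine commutation relations give
$$J_1(y)J^bJ^c\mathbf 1=l(y,x^b)J^c\mathbf 1+l(y,x^c)J^b\mathbf 1+J_{-1}([[y,x^b],x^c])\mathbf 1.$$
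By (4), it follows that $J_1(y)Q(x)=(2l+n)\,d(x,y,x^c)J^c\mathbf 1$. Since $w_0=J^aQ(x^a)$, we obtain
$$J_1(y)w_0=Q([[y,x^a],x^a])+lQ(y)+(2l+n)Q(y)=3(l+n)Q(y).$$
Put
$$u_0=Q(y),\qquad u_1=d(y,x^b,x^c)J^bK^c\mathbf 1,\qquad u_2=d(y,x^b,x^c)K^bK^c\mathbf 1.$$
The formulas just proved, together with their analogues for $K$ at level $1$, give
$$
\begin{aligned}
y_1w_0&=3(l+n)u_0, & y_1w_1&=u_0+(2l+n)u_1,\\
y_1w_2&=(n+2)u_1+lu_2,\qquad & y_1w_3&=3(n+1)u_2.
\end{aligned}
$$
Substituting in (5) gives $y_1w=0$.

Now let $m\ge1$. We have $[L_m^{\rm tot},J_{-1}(x)]=J_{m-1}(x)$, and likewise for $K$. So $L_m^{\rm tot}w_i$ is a sum of three terms, each containing a current mode of index $m-1\ge0$. This mode can be moved to the right, because by (3) every commutator vanishes after contraction with $d_{abc}$. It then kills $\mathbf 1$. Hence $L_mw=0$. ∎

Write $Y(w,z)=\sum W_mz^{-m-3}$, and let $\bar w$ be the image of $w$ in $\bar C$.

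**Lemma 4.** *Let $n\ge3$. Then $L_{-3}\mathbf 1$ and $\bar w$ form a basis of $\bar C_3$, and $W_3w$ is a nonzero multiple of $\mathbf 1$.*

*Proof.* The component of $J_1(y)w$ having weight one in each tensor factor is $-3(l+n)(2l+n)u_1$. The corresponding subspace of $\bar A$ is $\mathfrak g\otimes\mathfrak g$. Since $d\neq0$, the vector $u_1$ is nonzero there for some $y$. Thus $\bar w\ne0$.

By (F3), $\langle L_{-3}\mathbf 1,L_{-3}\mathbf 1\rangle=2\mathsf c\ne0$ and $\langle L_{-3}\mathbf 1,\bar w\rangle=\langle\mathbf 1,L_3\bar w\rangle=0$. Corollary 2(a),(c) gives $\dim\bar C_3\le2$, so these two vectors form an orthogonal basis. By Corollary 2(b),
$$0\ne\langle\bar w,\bar w\rangle=-\langle\mathbf 1,W_3\bar w\rangle.\qquad∎$$

Thus, for $n\geq3$, formula (5) gives the unique weight three primary vector of $\bar C$, up to a scalar. For $n=2$, Corollary 2 gives $\bar C_3=\mathbb CL_{-3}\mathbf 1$, and there is no such vector.

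## 4. Free generation

From now on $n=3$.

**Lemma 5.** *The monomials (2), formed from $\omega,w\in C$, are a basis of $C$.*

*Proof.* By Corollary 2(c), the number of these monomials of weight $j$ is $\dim C_j$. So it suffices to prove that they are linearly independent.

Let $F_p=F_pV^l\otimes V_1$, where $F_pV^l$ is spanned by products of at most $p$ current modes applied to the vacuum. By the PBW theorem,
$$\bigoplus_pF_p/F_{p-1}=\mathbb C[\xi^a_i: 1\le a\le 8,\ i\ge1]\otimes V_1.$$
For $i\ge1$, the operator $J_{-i}(x^a)$ maps $F_p$ to $F_{p+1}$ and induces multiplication by $\xi^a_i$. All other modes of $J$, and all modes of $K$, preserve $F_p$.

Put $X(t)=\sum_{i\ge1}\xi_i^ax^at^i$, and define polynomials $P_m$ and $R_m$ in the variables $\xi^a_i$ by
$$\operatorname{tr}X(t)^2=\sum_{m\ge2}P_mt^m,\qquad\operatorname{tr}X(t)^3=\sum_{m\ge3}R_mt^m.$$

The operator $L_{-m}$ is a normally ordered quadratic expression in current modes. It therefore maps $F_p$ to $F_{p+2}$, and modulo $F_{p+1}$ only the terms with two negative modes of $J$ contribute. By the formula for $\omega$, it induces multiplication by
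$$\left(\frac1{2(l+3)}-\frac1{2(l+4)}\right)P_m,$$
a nonzero multiple of $P_m$. In the same way, $W_{-m}$ maps $F_p$ to $F_{p+3}$. Only the term $w_0$ of (5) contributes modulo $F_{p+2}$, and it induces multiplication by $R_m$. So the monomial (2) lies in $F_{2r+3s}$, and its class modulo $F_{2r+3s-1}$ is a nonzero multiple of
$$P_{i_1}\cdots P_{i_r}R_{j_1}\cdots R_{j_s}\otimes\mathbf 1.$$

The polynomials $P_2,P_3,\dots,R_3,R_4,\dots$ are algebraically independent. Indeed, for any $f,g\in\mathbb C[t]$, the substitution
$$X(t)=t\begin{pmatrix}0&0&g\\1&0&f\\0&1&0\end{pmatrix}\qquad\text{gives}\qquad\operatorname{tr}X(t)^2=2t^2f,\quad\operatorname{tr}X(t)^3=3t^3g.$$
Thus any finitely many of them can be given arbitrary values.

Suppose that there were a nontrivial linear relation among the monomials (2). Let $p$ be the largest value of $2r+3s$ occurring in it. Its image in $F_p/F_{p-1}$ would be a nontrivial polynomial relation among the $P_m$ and $R_m$, a contradiction. ∎

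## 5. Proof of the theorem

For $k=-3+\frac{l+3}{l+4}$ we have
$$\mathsf c_k=2-\frac{24}{(l+3)(l+4)}=\mathsf c>0.$$
By Lemma 4, we may rescale $w$ so that $W_3w=\frac{\mathsf c}3\mathbf 1$.

**The relations (1) hold in $C$.** Put $v_j=W_{3-j}w\in C_j$. Then $v_j=0$ for $j<0$, and $v_0=\frac{\mathsf c}3\mathbf 1$.

The automorphism $x\mapsto-x^{\mathsf T}$ of $\mathfrak g$ preserves $(\ ,\ )$ and changes the sign of $d$. It therefore induces an automorphism of $C$ that fixes $\omega$ and sends $w$ to $-w$. This automorphism fixes each $v_j$. By Lemma 5, $v_j$ is a combination of monomials (2) with $s$ even, and for $j\le5$ this forces $s=0$.

Since $w$ is primary, $[L_m,W_p]=(2m-p)W_{m+p}$, and hence
$$L_mv_j=(2m+j-3)\,v_{j-m}\qquad(m\ge1).$$
These equations determine $v_1,\dots,v_5$ in turn.

* We have $v_1=0$, because $C_1=0$.
* The vector $v_2$ is a multiple of $L_{-2}\mathbf 1$, and $L_2v_2=\mathsf c\mathbf 1$. As $\mathsf c\ne0$, we get $v_2=2L_{-2}\mathbf 1$.
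* The vector $v_3$ is a multiple of $L_{-3}\mathbf 1$, and $L_1v_3=4L_{-2}\mathbf 1$. So $v_3=L_{-3}\mathbf 1$.
* Write $v_4=\alpha L_{-4}\mathbf 1+\beta L_{-2}^2\mathbf 1$. The equations $L_1v_4=3v_3$ and $L_2v_4=5v_2$ read
$$5\alpha+3\beta=3,\qquad6\alpha+(8+\mathsf c)\beta=10.$$
So $\beta=32/(22+5\mathsf c)$ and $\alpha=\frac35(1-\beta)$.
* Write $v_5=\alpha'L_{-5}\mathbf 1+\beta'L_{-3}L_{-2}\mathbf 1$. The equation $L_1v_5=4v_4$ gives $6\alpha'=4\alpha$ and $4\beta'=4\beta$. So $\beta'=\beta$ and $\alpha'=\frac25(1-\beta)$.

These are exactly the relations (1). By (F4) there is a homomorphism $\mathcal W^k\to C$ matching the generators $\omega$ and $w$. By Lemma 5 it takes a basis to a basis. Hence $C\cong\mathcal W^k$.

**The algebra $\bar C$ is the simple quotient.** By Corollary 2(a), $\bar C$ is a quotient of $C\cong\mathcal W^k$. Let $I$ be a nonzero ideal of $\bar C$. It is stable under $L_0$, so it contains a homogeneous vector $v\neq0$.

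The monomials (2) span $\bar C$. By Corollary 2(b), one of them, say $M\mathbf 1$, has the same weight as $v$ and satisfies $\langle M\mathbf 1,v\rangle\ne0$. By (F3), the adjoint $M^*$ is, up to sign, a product of modes of $\omega$ and $\bar w$. Thus $M^*v$ lies in $I$, has weight zero, and satisfies $\langle\mathbf 1,M^*v\rangle\ne0$. So $\mathbf 1\in I$ and $I=\bar C$.

Hence $\bar C$ is simple, and $\bar C\cong\mathcal W_k$. ∎
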